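\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\bd}{\noindent{\sc Proof}.\ \ }
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Linear drift and the bottom of the spectrum]
{The linear drift and the bottom of the spectrum of universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The bottom of the spectrum $\lambda$, the linear drift $\ell$, the
stochastic entropy $h$ and the volume entropy $v$ of the universal cover
of a closed Riemannian manifold satisfy $4\lambda\leq h$ and
$\ell^2\leq h\leq\ell v$. Ledrappier raised the possibility of a further
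inequality $4\lambda\leq\ell^2$. We show that it fails in every dimension
$n\geq2$, for metrics arbitrarily close to any negatively curved locally
symmetric metric. We also show that the known list of inequalities is
complete: any four positive numbers which satisfy them strictly are the
invariants of a metric on any given closed surface of genus at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension
$n\geq2$, with universal cover $X$ and deck group $\Gamma$. Denote by $d$
the distance of $X$ and by $p_t(x,y)$ the heat kernel of
$\Delta=\Div\nabla$ on $X$. The {\em bottom of the spectrum}, the
{\em linear drift}, the {\em stochastic entropy} and the
{\em volume entropy} are
\begin{align*}
\lambda&=\inf_{F\in C_c^\infty(X)}\frac{\int|\nabla F|^2}{\int F^2},
&\ell&=\lim_{t\to\infty}\frac1t\int d(x,y)p_t(x,y)\,dy,\\
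h&=-\lim_{t\to\infty}\frac1t\int p_t(x,y)\log p_t(x,y)\,dy,
&v&=\lim_{R\to\infty}\frac1R\log\vol\,B(x,R).
\end{align*}
They do not depend on $x$, and they satisfy
\begin{equation}\label{known}
4\lambda\leq h,\qquad \ell^2\leq h\leq\ell v.
\end{equation}
The first inequality is due to Ledrappier [L1] and the last to Guivarc'h
[Gu]. The middle one was proved by Kaimanovich [K] in negative curvature
and by Ledrappier [L2] in general. See [GMM] for the analogues for random
walks. For a locally symmetric space of nonpositive curvature all of them
are equalities, and converses are studied in [L3] and [LS1].

By (\ref{known}), any two of the five numbers
$4\lambda,\ell^2,h,\ell v,v^2$ can be compared, except the first two. In
the introduction of [L3], Ledrappier puts forward the hypothetical
inequality
\begin{equation}\label{hyp}
4\lambda\leq\ell^2,
\end{equation}
which would arrange the five numbers in a single chain. We know of no
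earlier proof or counterexample. Our first result is that (\ref{hyp}) is
false, even in negative curvature.

\begin{theorem}\label{local}
Let $(M,g_0)$ be a closed locally symmetric manifold of negative curvature.
There is a smooth function $\varphi\geq0$, which can be supported in an
arbitrarily small ball, such that the metric $e^{2\varepsilon\varphi}g_0$
satisfies $\ell^2<4\lambda$ for every sufficiently small
$\varepsilon\neq0$.
\end{theorem}

In particular no curvature pinching short of constant curvature implies
(\ref{hyp}). One may still look for a weaker inequality, say
$\lambda\leq C\ell^2$, or for one which involves $h$ and $v$ as well. Our
main result says that for general closed manifolds there is none.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed orientable surface of genus at least $2$, and let
$\lambda,\ell,h,v$ be positive numbers with
$$
4\lambda<h,\qquad \ell^2<h<\ell v.
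$$
Then they are the four invariants of a smooth Riemannian metric on
$\Sigma$.
\end{theorem}

Taking the product with a flat torus changes none of the invariants. Hence
in each dimension $n\geq2$, the closure of the set of quadruples
$(\lambda,\ell,h,v)$ of closed $n$-manifolds is exactly the subset of
$[0,\infty)^4$ defined by (\ref{known}). We make no claim on the curvature
of the metrics of Theorem \ref{main}. Nor do we decide which boundary
points are attained; this is tied to rigidity problems such as Sullivan's
conjecture (see [L3]). The closest earlier result of this kind that we know
is the flexibility theorem of Erchenko and Katok [EK], which concerns the
topological and Liouville entropies of negatively curved surfaces.

In Sect.\ 2 we use the harmonic measure of the stable lamination to bound
the drift in terms of the angle between the geodesics of two metrics.
Sect.\ 3 gives a lower bound for $\lambda$ in the conformal class of a
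locally symmetric metric. In Sect.\ 4 we estimate the angle and prove
Theorem \ref{local}. Roughly speaking, a bump of height $\varepsilon$ and
radius $r$ costs $4\lambda$ at most a constant times $\varepsilon^2r^n$,
while it costs $\ell^2$ at least a constant times $\varepsilon^2r^{n-1}$.
In Sect.\ 5 we show that on a surface, area and distance can be prescribed
almost independently. Sect.\ 6 contains the proof of Theorem \ref{main},
an example and two questions.

\section{The harmonic measure of the stable lamination}

In this section $g$ has negative curvature, and gradients and norms refer
to $g$. The Brownian motion $B_t$ generated by $\Delta$ and started at $x$
converges almost surely to a point of the sphere at infinity $\partial X$.
The law $\nu_x$ of the limit has no atoms, and for a base point $o$ we have
$d\nu_x(\xi)=k(x,\xi)\,d\nu_o(\xi)$, where $k$ is positive, continuous, and
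harmonic in $x$ (see [AS]). The Busemann function $b=b_\xi$, which
decreases towards $\xi$, is of class $C^2$, and its gradient and Hessian
are continuous in $(x,\xi)$ (see [HI]).

The compact space $N=\Gamma\backslash(X\times\partial X)$ is laminated by
the images of the sets $X\times\xi$. It is identified with the unit tangent
bundle of $M$ by $(x,\xi)\mapsto-\nabla b_\xi(x)$, and the leaves are then
the weak stable leaves. Define a probability measure $\omega$ on $N$ by
$$
\int f\,d\omega=\frac1{\vol\,M}\int_M\int_{\partial X}
f(x,\xi)\,d\nu_x(\xi)\,d\vol(x),
$$
and write $\|\cdot\|$ for the norm of $L^2(\omega)$.

Let $Z$ be a leafwise vector field on $N$ which is continuous together with
its leafwise derivative. The vector field
$\int Z(x,\xi)k(x,\xi)\,d\nu_o(\xi)$ descends to $M$, so the divergence
theorem gives
\begin{equation}\label{parts}
\int\Div Z\,d\omega=-\int\langle Z,\nabla\log k\rangle\,d\omega.
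\end{equation}
For $Z=\nabla f-f\nabla\log k$ this reads $\int\Delta f\,d\omega=0$. That
is, $\omega$ is a {\em harmonic measure} in the sense of Garnett, and
therefore it is stationary for the leafwise Brownian motion ([Ga]). We need
two known theorems.

\begin{theorem}[{[K]}]\label{kaim}
We have $h=\|\nabla\log k\|^2$. The same formula holds for any closed
Riemannian manifold, with $\partial X$ replaced by the Poisson boundary of
$X$.
\end{theorem}

\begin{theorem}[{[Ga], [L3] Theorem 3.1}]\label{unique}
The measure $\omega$ is the only probability measure on the unit tangent
bundle for which the leafwise Laplacian of every $C^2$ function has
integral zero.
\end{theorem}

Now let $g_0$ be a second metric of negative curvature on $M$, with
distance $d_0$ and volume entropy $v_0$. By the Morse lemma each geodesic
ray of $g$ stays at bounded distance from a ray of $g_0$, and this
identifies the two spheres at infinity. Denote by $b^0=b^0_\xi$ the
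Busemann function of $g_0$. By the subadditive ergodic theorem,
$d_0(x,B_t)/t$ converges almost surely and in $L^1$ to a constant
$\ell^0$.

\begin{lemma}\label{drift}
We have $\ell^0=-\int\langle\nabla b^0,\nabla\log k\rangle\,d\omega$ and
$h\leq v_0\ell^0$.
\end{lemma}

For $g_0=g$ these are Kaimanovich's formula for $\ell$ and Guivarc'h's
inequality, and the usual proofs apply.

\smallskip
\bd
Choose $(x,\xi)$ with law $\omega$, the point $x$ lying in a fundamental
domain, and run $B_t$ from $x$. Put $A_t=b^0_\xi(B_t)-b^0_\xi(x)$. By
It\^o's formula and stationarity, the expectation of $A_t$ is
$t\int\Delta b^0\,d\omega$. Almost surely $B_t$ converges to a point
different from $\xi$. Hence $d_0(x,B_t)-A_t$, which is twice the Gromov
product of $B_t$ and $\xi$ at $x$, stays bounded. Since
$|A_t|\leq d_0(x,B_t)$, it follows that $A_t/t\to\ell^0$ in $L^1$. Thus
$\ell^0=\int\Delta b^0\,d\omega$, and (\ref{parts}) gives the first
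statement.

For $s>v_0$, Jensen's inequality gives
$$
-\int p_t\log p_t\,dy\leq s\int d_0(x,y)p_t(x,y)\,dy
+\log\int e^{-sd_0(x,y)}\,dy,
$$
and the last integral is finite. Divide by $t$, let $t\to\infty$, and then
let $s\to v_0$.
\qed

\medskip
Let $\vartheta(x,\xi)\in[0,\pi]$ be the angle between $\nabla b_\xi(x)$ and
$\nabla b^0_\xi(x)$, and put
$$
E=v_0^2\,\|\nabla b^0\|^2.
$$

\begin{proposition}\label{angle}
We have
$$
\ell^2\leq E-\frac{v_0^2}2\int|\nabla b^0|^2\sin^2\vartheta\,d\omega.
$$
\end{proposition}

\bd
Let $U=\nabla\log k+\ell\nabla b$ and $V=\nabla\log k+v_0\nabla b^0$.
Theorem \ref{kaim} and Lemma \ref{drift}, applied both to $g$ and to $g_0$,
give
$$
\|U\|^2=h-\ell^2,\qquad \|V\|^2=h-2v_0\ell^0+E\leq E-h.
$$
(The first identity is the one behind Kaimanovich's inequality
$\ell^2\leq h$.) Therefore
$\|U-V\|^2\leq2\|U\|^2+2\|V\|^2\leq2(E-\ell^2)$. The component of $U-V$
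orthogonal to $\nabla b$ has length $v_0|\nabla b^0|\sin\vartheta$, and the
proposition follows.
\qed

\section{The bottom of the spectrum in a conformal class}

In this section and the next, $g_0$ is locally symmetric of negative
curvature, and gradients, divergences and norms refer to $g_0$. Since
$\lambda$ and $\ell^2$ scale alike, we assume that the curvature is at most
$-1$. The Hessian $H=\nabla^2b^0_\xi$ vanishes on $\nabla b^0_\xi$ and
satisfies $H\geq1$ on the orthogonal complement. It is parallel along the
geodesics which tend to $\xi$, and its trace is $v_0$. For a function $f$
on $M$, we denote by $\bar f$ its mean and by $\|f\|_2$ its $L^2$ norm for
the normalized volume of $g_0$.

Let $g=e^{2u}g_0$ and $a=e^{(n-2)u}$. The measure $\omega$ of $g$ projects
to the normalized volume of $g$, so the constant $E$ of Sect.\ 2 is
\begin{equation}\label{E}
E=v_0^2\int_Ma\,d\vol_0\Big/\int_Me^{nu}\,d\vol_0.
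\end{equation}
We shall show that $4\lambda$ is close to $E$. The tool is the vector field
form of Barta's inequality, with a field chosen so that the dependence on
$\xi$ cancels.

\begin{lemma}\label{barta}
For any smooth function $f$ on $M$ we have
$$
4\lambda(g)\geq\min_M e^{-nu}\bigl(v_0^2a+2\Div(a\nabla f)-Q\bigr),
\qquad Q=v_0^2\frac{(e^f-a)^2}a+a|\nabla f|^2.
$$
\end{lemma}

\bd
Let $F\in C^\infty_c(X)$ and let $Z$ be a smooth vector field on $X$.
Expanding $\int a^{-1}|a\nabla F+FZ|^2\,d\vol_0\geq0$, we get
$$
\int a|\nabla F|^2\,d\vol_0\geq\int(\Div Z-a^{-1}|Z|^2)F^2\,d\vol_0.
$$
Fix $\xi$ and take $Z=\frac12(v_0e^f\nabla b^0_\xi+a\nabla f)$. Both
$\Div Z$ and $a^{-1}|Z|^2$ contain the term
$\frac12v_0e^f\langle\nabla f,\nabla b^0_\xi\rangle$, and what remains is
\begin{align*}
4(\Div Z-a^{-1}|Z|^2)
&=v_0^2(2e^f-a^{-1}e^{2f})+2\Div(a\nabla f)-a|\nabla f|^2\\
&=v_0^2a+2\Div(a\nabla f)-Q.
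\end{align*}
The Rayleigh quotient of $F$ for $g$ is
$\int a|\nabla F|^2d\vol_0/\int e^{nu}F^2d\vol_0$, which proves the lemma.
\qed

\medskip
From now on $u=\varepsilon\varphi$ for a fixed smooth function $\varphi$.
The metric $g_\varepsilon=e^{2\varepsilon\varphi}g_0$ has negative
curvature for small $\varepsilon$. We write $E_\varepsilon$,
$\omega_\varepsilon$ and $\vartheta_\varepsilon$ for the associated
objects. Error terms may depend on $\varphi$.

\begin{proposition}\label{spectrum}
There is a constant $C_0$, depending only on $(M,g_0)$, such that
$$
4\lambda(g_\varepsilon)\geq
E_\varepsilon-C_0\varepsilon^2\|\varphi\|_2^2-O(|\varepsilon|^3).
$$
\end{proposition}

\bd
By (\ref{E}), the function $E_\varepsilon e^{nu}-v_0^2a$ has mean zero. So
there is a unique $f_\varepsilon$ of mean zero such that
$$
2\Div(a\nabla f_\varepsilon)=E_\varepsilon e^{nu}-v_0^2a.
$$
It depends smoothly on $\varepsilon$. The right hand side equals
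$2v_0^2\varepsilon(\varphi-\bar\varphi)+O(\varepsilon^2)$. Hence
$f_\varepsilon=\varepsilon\psi+O(\varepsilon^2)$ in $C^2$, where
$\Delta\psi=v_0^2(\varphi-\bar\varphi)$ and $\bar\psi=0$. Put
$$
q=v_0^2\bigl(\psi-(n-2)\varphi\bigr)^2+|\nabla\psi|^2,
$$
and solve $2\Delta\psi'=q-\bar q$. For
$f=f_\varepsilon+\varepsilon^2\psi'$ we have
$Q=\varepsilon^2q+O(|\varepsilon|^3)$, and so
$$
v_0^2a+2\Div(a\nabla f)-Q
=E_\varepsilon e^{nu}-\varepsilon^2\bar q+O(|\varepsilon|^3)
$$
uniformly on $M$. By Lemma \ref{barta},
$4\lambda(g_\varepsilon)\geq
E_\varepsilon-\varepsilon^2\bar q-O(|\varepsilon|^3)$.

If $\mu_1$ is the first positive eigenvalue of $(M,g_0)$, then
$\|\psi\|_2\leq v_0^2\|\varphi\|_2/\mu_1$ and
$\|\nabla\psi\|_2^2\leq v_0^4\|\varphi\|_2^2/\mu_1$. Thus
$\bar q\leq C_0\|\varphi\|_2^2$.
\qed

\section{The deflection of geodesics}

We identify $N$ with the unit tangent bundle of $g_0$. Then $\omega_0$ is
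the Liouville measure, because the isotropy group of a point of $(X,g_0)$
is transitive on the unit sphere. For $w\in N$, let $\gamma_w$ be the
$g_0$-geodesic with initial vector $w$. Along any curve,
$\nabla^\perp\varphi$ denotes the component of $\nabla\varphi$ normal to
the curve. Identifying the normal spaces along $\gamma_w$ by parallel
transport, define
$$
Y_\varphi(w)=-\int_0^\infty e^{-tH}\nabla^\perp\varphi(\gamma_w(t))\,dt.
$$
This is continuous in $w$, since $H\geq1$ on the normal space.

\begin{lemma}\label{deflect}
As $\varepsilon\to0$, the function
$|\varepsilon|^{-1}\sin\vartheta_\varepsilon$ converges to $|Y_\varphi|$
uniformly on $N$.
\end{lemma}

\bd
Let $c$ be the $g_\varepsilon$-geodesic ray from $x$ to $\xi$, parametrized
by $g_0$-arclength. It satisfies
$D_t\dot c=\varepsilon\nabla^\perp\varphi$. The two metrics have the same
angles, so $\vartheta(t)=\vartheta_\varepsilon(c(t),\xi)$ is the angle
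between $-\dot c$ and $\nabla b^0_\xi$. Put $z=\dot c+\nabla b^0_\xi$. Since
$H\nabla b^0_\xi=0$, we have
\begin{equation}\label{ode}
D_tz=Hz+\varepsilon\nabla^\perp\varphi,\qquad
\tfrac12|z|^2=\langle z,\nabla b^0_\xi\rangle=1-\cos\vartheta.
\end{equation}

First we show that $z=O(\varepsilon)$. Fix $A>\max|\nabla\varphi|$. The
component of $z$ orthogonal to $\nabla b^0_\xi$ and the component
orthogonal to $\dot c$ both have length $\sin\vartheta$. So (\ref{ode})
gives
$$
\frac d{dt}(1-\cos\vartheta)\geq
\sin^2\vartheta-|\varepsilon|A\sin\vartheta.
$$
Assume $2|\varepsilon|A<1$ and let $\vartheta_*=\arcsin(2|\varepsilon|A)$.
The right hand side is at least $2\varepsilon^2A^2$ as long as
$\vartheta\in[\vartheta_*,\pi-\vartheta_*]$. If
$\vartheta(t)>\vartheta_*$ for some $t$, then
$\vartheta\geq\pi-\vartheta_*$ for all large $t$, and $b^0_\xi(c(t))$ is
eventually increasing. But $c$ stays at bounded distance from a $g_0$-ray
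to $\xi$, so $b^0_\xi(c(t))\to-\infty$. Therefore
$\vartheta\leq\vartheta_*$ for all $t$, and $z/\varepsilon$ is bounded
uniformly in $x$, $\xi$, $t$ and $\varepsilon$.

Now let $\varepsilon_j\to0$ and $w_j\to w$ in $N$, and take convergent
lifts to $X\times\partial X$. The corresponding rays $c_j$ converge to
$\gamma_w$ in $C^1$ on compact intervals. By (\ref{ode}) the fields
$z_j/\varepsilon_j$ are equicontinuous, and their components along
$\nabla b^0$ tend to $0$. So any subsequential limit $y$ is a bounded normal
field along $\gamma_w$ with $D_ty=Hy+\nabla^\perp\varphi$. Integrating
$D_t(e^{-tH}y)$ over $[0,\infty)$, we find $y(0)=Y_\varphi(w)$. Hence
$|\varepsilon_j|^{-1}\sin\vartheta_{\varepsilon_j}(w_j)\to|Y_\varphi(w)|$.
Since $N$ is compact, the lemma follows.
\qed

\begin{proposition}\label{slow}
We have
$$
\ell(g_\varepsilon)^2\leq E_\varepsilon-\frac{v_0^2}2\varepsilon^2
\int|Y_\varphi|^2d\omega_0+o(\varepsilon^2).
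$$
\end{proposition}

\bd
For a $C^2$ function on $N$, the leafwise Laplacian for $g_\varepsilon$
converges uniformly to that for $g_0$. So every weak limit of
$\omega_\varepsilon$ is harmonic for $g_0$, and
$\omega_\varepsilon\to\omega_0$ by Theorem \ref{unique}. The length of the
differential of $b^0$ for $g_\varepsilon$ is $e^{-\varepsilon\varphi}$. Now
apply Proposition \ref{angle} and Lemma \ref{deflect}.
\qed

\medskip
The next lemma is a form of the familiar fact that integration along
geodesics gains only half a derivative. Fix $p\in M$ and a smooth
nonincreasing function $\chi$ on $[0,\infty)$ such that $\chi=1$ near $0$,
$\chi=0$ on $[1,\infty)$, and $\chi'<0$ on $[1/4,1/2]$. For small $r>0$,
let $\varphi_r(x)=\chi(d_0(p,x)/r)$.

\begin{lemma}\label{bump}
There is $c_0>0$ such that $\int|Y_{\varphi_r}|^2d\omega_0\geq c_0r^{n-1}$
for all small $r$.
\end{lemma}

\bd
Let $T$ be a quarter of the injectivity radius of $(M,g_0)$, and put
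$$
I_r(w)=\int_0^Te^{-tH}\nabla^\perp\varphi_r(\gamma_w(t))\,dt
=e^{-TH}Y_{\varphi_r}(\dot\gamma_w(T))-Y_{\varphi_r}(w).
$$
Since $\omega_0$ is invariant under the geodesic flow,
$\int|I_r|^2d\omega_0\leq4\int|Y_{\varphi_r}|^2d\omega_0$.

Let $W_r$ be the set of vectors $w$ whose base point $x$ satisfies
$T/3\leq d_0(p,x)\leq2T/3$ and for which the distance from $p$ to
$\gamma_w([0,T])$ lies in $[r/4,r/2]$. For each such $x$, these vectors
form an annular region around the direction of $p$, whose radius and width
are comparable to $r$. So $\omega_0(W_r)$ is at least a constant times
$r^{n-1}$.

For $w\in W_r$, the segment $\gamma_w([0,T])$ lies in the embedded ball
$B(p,2T)$ and crosses $B(p,r)$ exactly once. Let $s$ be the time of closest
approach to $p$ and $r\delta$ the distance at that time, so that
$\delta\in[1/4,1/2]$. Let $e$ be the unit normal at $\gamma_w(s)$ pointing
away from $p$. After rescaling by $1/r$, the ball $B(p,r)$ converges
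smoothly to the Euclidean unit ball. Hence, uniformly on $W_r$ as $r\to0$,
$$
I_r(w)=\Bigl(\int_\R\chi'\bigl(\sqrt{\delta^2+t^2}\bigr)
\frac\delta{\sqrt{\delta^2+t^2}}\,dt\Bigr)e^{-sH}e+o(1).
$$
The integral is negative and continuous in $\delta$. So $|I_r|$ is bounded
below on $W_r$ by a positive constant independent of $r$.
\qed

\medskip
\noindent
{\sc Proof of Theorem \ref{local}.}
We have $\|\varphi_r\|_2^2\leq C_1r^n$ for some constant $C_1$. For
$\varphi=\varphi_r$, Propositions \ref{spectrum} and \ref{slow} and Lemma
\ref{bump} give
$$
4\lambda(g_\varepsilon)-\ell(g_\varepsilon)^2\geq
\varepsilon^2\Bigl(\frac{v_0^2c_0}2\,r^{n-1}-C_0C_1r^n\Bigr)
+o(\varepsilon^2).
$$
Fix $r$ so small that the bracket is positive, and then let $\varepsilon$
be small.
\qed

\section{Conformal metrics on a surface}

Let $\Sigma$ be a closed orientable surface of genus at least $2$, and let
$g_0$ be a metric of curvature $-1$ on $\Sigma$, so that $X=\HH$. For a
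positive smooth function $\rho$ on $\Sigma$, let $d_\rho$, $\lambda(\rho)$
and $v(\rho)$ be the distance, the bottom of the spectrum and the volume
entropy of $\rho^2g_0$. Let $m(\rho)$ be the mean of $\rho^2$ for the area
of $g_0$. By the subadditive ergodic theorem, the limit
$$
S(\rho)=\lim_{T\to\infty}\frac1Td_\rho(\gamma(0),\gamma(T))
$$
exists and is the same for Liouville almost every unit speed geodesic
$\gamma$ of $g_0$. This is the geodesic stretch; compare [CF].

We have $m(1)=S(1)=v(1)=4\lambda(1)=1$, and
\begin{equation}\label{ray}
\lambda(\rho)^{-1}=\sup_F\int\rho^2F^2\,d\vol_0\Big/
\int|\nabla F|^2\,d\vol_0.
\end{equation}
Also $v(\rho)$ is the exponential growth rate of a $\Gamma$-orbit for
$d_\rho$. Each of $m,S,v,\lambda$ is thus monotone and homogeneous in
$\rho$, of degree $2,1,-1,-2$ respectively. In particular each is
continuous for uniform convergence of $\log\rho$.

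The following consequence of conformal invariance is well known; compare
[Ka] and [L1].

\begin{lemma}\label{formulas}
The metric $\rho^2g_0$ has $h=1/m(\rho)$ and $\ell=S(\rho)/m(\rho)$.
\end{lemma}

\bd
The Brownian motion of $\rho^2g_0$ is a time change of the hyperbolic
Brownian motion $B_s$, the new time being $t=\int_0^s\rho^2(B_{s'})\,ds'$.
So the two have the same Poisson boundary and the same kernel
$k=e^{-b^0}$. The squared length of the differential of $\log k$ for
$\rho^2g_0$ is $\rho^{-2}$, and Theorem \ref{kaim} gives $h=1/m(\rho)$.

By the ergodic theorem, $t/s\to m(\rho)$. Almost surely
$d_0(B_s,\gamma(s))=o(s)$, where $\gamma$ is the ray from the starting
point to the limit point, and the direction of $\gamma$ is uniformly
distributed. Hence $\ell=S(\rho)/m(\rho)$.
\qed

\medskip
Thus the three ratios which are invariant under scaling are
\begin{equation}\label{P}
P(\rho):=\Bigl(\frac{4\lambda}h,\ \frac{\ell^2}h,\ \frac h{\ell v}\Bigr)
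=\Bigl(4\lambda(\rho)m(\rho),\ \frac{S(\rho)^2}{m(\rho)},\
\frac1{S(\rho)v(\rho)}\Bigr).
\end{equation}
Here $m$ and $\lambda$ are governed by the area, and $S$ and $v$ by the
distance. We separate the two by shortening the metric along a thin
network. Shortening a metric near curves is a standard device; it is used
for instance in [KSX] to increase the volume entropy.

\begin{lemma}\label{network}
Consider a family of pairs $(\sigma,\rho)$ of positive smooth functions on
$\Sigma$ with $\sigma\leq\rho$, compact in the $C^1$ topology. There are
smooth functions $\chi_j:\Sigma\to[0,1]$ such that
$\rho_j=\chi_j\sigma+(1-\chi_j)\rho$ satisfies
$$
m(\rho_j)\to m(\rho),\quad\lambda(\rho_j)\to\lambda(\rho),\quad
S(\rho_j)\to S(\sigma),\quad v(\rho_j)\to v(\sigma)
$$
as $j\to\infty$, uniformly over the family.
\end{lemma}

\bd
Below $C$ denotes constants which depend only on $g_0$ and the family. Let
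$\delta=1/j\leq1/2$, and choose a finite $\delta^2$-dense subset $\Lambda$
of $\Sigma$. Let $G$ be the union of the $g_0$-geodesic segments of length
at most $2\delta$ with both ends in $\Lambda$. There are finitely many of
them, so $G$ is compact and has zero area. Choose $\chi_j$ equal to $1$ on
$G$ and supported in a set of area at most $\delta$.

Then $\rho_j^2\to\rho^2$ in $L^2(\Sigma)$, which gives the statement on
$m$. Apply the Cauchy--Schwarz inequality and the Sobolev embedding
$W^{1,2}\subset L^4$ on each translate of a fundamental polygon, and sum.
For $F\in C_c^\infty(\HH)$ this gives
$$
\Bigl|\int(\rho_j^2-\rho^2)F^2\Bigr|
\leq C\|\rho_j^2-\rho^2\|_2\int(F^2+|\nabla F|^2)
\leq5C\|\rho_j^2-\rho^2\|_2\int|\nabla F|^2.
$$
The statement on $\lambda$ follows by (\ref{ray}).

Since $\sigma\leq\rho_j$, we have $d_\sigma\leq d_{\rho_j}$. Conversely,
take a $d_\sigma$-minimizing path in $\HH$ and cut it into pieces of
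$g_0$-length $\delta$, the last one possibly shorter. Move each division
point by at most $\delta^2$ into the lift of $\Lambda$, and join
consecutive points by $g_0$-geodesics. These have $g_0$-length at most
$\delta+2\delta^2\leq2\delta$, so they lie over $G$, where $\rho_j=\sigma$.
The functions $\log\sigma$ are uniformly Lipschitz. Hence the
$\rho_j$-length of each new segment, except perhaps the last, is at most
$1+C\delta$ times the $\sigma$-length of the piece it replaces. We obtain
$$
d_\sigma\leq d_{\rho_j}\leq(1+C\delta)d_\sigma+C,
$$
which gives the statements on $S$ and $v$.
\qed

\medskip
It remains to lower $\lambda$ using little area, and to raise $v$ losing
little stretch.

\begin{lemma}\label{trap}
For any $\kappa,\alpha\in(0,1)$ there is a smooth function $D\geq0$ of mean
$1$ such that $4\lambda(\sqrt{1-\kappa+\kappa D})<\alpha$.
\end{lemma}

\bd
A point of a surface has zero capacity. So there is a function $F$ with
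arbitrarily small Dirichlet integral which is supported in an embedded disc
of $\Sigma$ and equals $1$ near its center. Take $D$ supported in
$\{F=1\}$, and lift the disc to $\HH$. The Rayleigh quotient of $F$ is at
most $\int|\nabla F|^2/(\kappa\,\vol_0\Sigma)$.
\qed

\medskip
As in [EK], large volume entropy will come from a very short closed curve.

\begin{lemma}\label{short}
For any $\kappa\in(0,1)$ and $K>0$, there are a hyperbolic metric $g_0$ on
$\Sigma$ and a smooth function $\sigma:\Sigma\to(0,1]$ such that
$S(\sigma)>1-\kappa$ and $v(\sigma)>K$.
\end{lemma}

\bd
Choose $g_0$ with a simple closed geodesic $c$ of small length $\eta$. By
the collar theorem ([Bu] Theorem 4.1.1), the lifts $A_i$ of $c$ are at
mutual distance at least $2w$, where $w\to\infty$ as $\eta\to0$. We assume
$w>2$. Let $U_i$ be the closed $1$-neighbourhood of $A_i$, a convex set.
Consider any $\sigma:\Sigma\to(0,1]$ whose lift equals $1$ outside
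$\bigcup U_i$.

Let $\gamma$ be a geodesic of $\HH$, and let $\pi:\HH\to\R$ be the nearest
point projection to $\gamma$, which is $1$-Lipschitz. There is an absolute
constant $R$ such that a geodesic segment $[x,y]$ with $\pi(x)\leq t-R$ and
$\pi(y)\geq t+R$ passes within distance $1$ of $\gamma(t)$. By the
convexity of $U_i$ it follows that
$$
|\pi(U_i)\cap[0,T]|\leq2R+|\{t\in[0,T];\ d_0(\gamma(t),A_i)\leq2\}|,
$$
where $|\cdot|$ is the Lebesgue measure.

Take a path from $\gamma(0)$ to $\gamma(T)$ of $\sigma$-length $L$. Its
part outside $\bigcup U_i$ has $g_0$-length at most $L$. So the path meets
at most $1+L/(2w-2)$ of the sets $U_i$. Its projection covers $[0,T]$, and
the $2$-neighbourhoods of the $A_i$ are disjoint. Hence
$$
T\leq L+2R\Bigl(1+\frac L{2w-2}\Bigr)
+\Bigl|\Bigl\{t\in[0,T];\ d_0\Bigl(\gamma(t),\bigcup A_i\Bigr)\leq2
\Bigr\}\Bigr|.
$$
The $2$-neighbourhood of $c$ has area $2\eta\sinh2$. For a typical
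$\gamma$, the ergodic theorem now gives
$$
\Bigl(1+\frac R{w-1}\Bigr)S(\sigma)\geq
1-\frac{2\eta\sinh2}{\vol_0\Sigma}.
$$
The area of $\Sigma$ depends only on its genus. So we can fix $\eta$ and
$g_0$ such that $S(\sigma)>1-\kappa$ for all such $\sigma$.

Now take $\sigma$ equal to $1/J$ on $c$, where $J$ is a large integer. Let
$o\in A_1$, and let $\gamma_1$ generate the stabilizer of $A_1$ in
$\Gamma$. Choose $\gamma_2\in\Gamma$ which does not commute with
$\gamma_1$. These two elements generate a free group of rank two. The $J^N$
elements
$$
\gamma_1^{j_1}\gamma_2\cdots\gamma_1^{j_N}\gamma_2\qquad(1\leq j_i\leq J)
$$
are therefore distinct. Each of them moves $o$ a $d_\sigma$-distance at
most $N(\eta+d_0(o,\gamma_2o))$. So
$v(\sigma)\geq\log J/(\eta+d_0(o,\gamma_2o))$, which exceeds $K$ for large
$J$.
\qed

\section{The range of the four invariants}

\noindent
{\sc Proof of Theorem \ref{main}.}
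Let
$$
(\alpha_1,\alpha_2,\alpha_3)=(4\lambda/h,\ \ell^2/h,\ h/(\ell v))
\in(0,1)^3.
$$
It suffices to find $g_0$ and $\rho$ with
$P(\rho)=(\alpha_1,\alpha_2,\alpha_3)$. Indeed a constant rescaling then
gives $h$ the required value, and $h$ and $P$ determine the other three
invariants.

Choose $\kappa\in(0,1)$ with $(1-\kappa)^3>\alpha_2$. By Lemma \ref{short}
there are $g_0$ and $\sigma\leq1$ with $S(\sigma)>1-\kappa$ and
$S(\sigma)v(\sigma)>1/\alpha_3$. For this $g_0$, take $D$ from Lemma
\ref{trap} with $\alpha=\alpha_1$. For $(s,\tau,t)$ in the box
$$
\Omega=[0,1]\times[\alpha_2/2,\,1-\kappa]\times[0,1],
$$
put
$$
\rho^s=\sqrt{1-s\kappa+s\kappa D},\qquad \sigma^t=1-t+t\sigma.
$$
Then $m(\rho^s)=1$ and $1-\kappa<S(\sigma^t)\leq1$. Moreover
$\sqrt\tau\,\sigma^t\leq\sqrt{1-\kappa}\leq\rho^s$, so Lemma \ref{network}
applies to the pairs $(\sqrt\tau\,\sigma^t,\rho^s)$. By (\ref{P}), the
continuous maps
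$$
\Phi_j(s,\tau,t)=P\bigl(\chi_j\sqrt\tau\,\sigma^t+(1-\chi_j)\rho^s\bigr)
$$
converge uniformly on $\Omega$ to
$$
\Phi(s,\tau,t)=\Bigl(4\lambda(\rho^s),\ \tau S(\sigma^t)^2,\
\frac1{S(\sigma^t)v(\sigma^t)}\Bigr).
$$

The first component of $\Phi$ equals $1$ for $s=0$ and is less than
$\alpha_1$ for $s=1$. The second is at most $\alpha_2/2$ for
$\tau=\alpha_2/2$ and exceeds $(1-\kappa)^3$ for $\tau=1-\kappa$. The third
equals $1$ for $t=0$ and is less than $\alpha_3$ for $t=1$. So for large
$j$ and for $i=1,2,3$, the $i$-th component of $\Phi_j$ is greater than
$\alpha_i$ on one face of the $i$-th pair of opposite faces of $\Omega$,
and less than $\alpha_i$ on the other. By the Poincar\'e--Miranda theorem,
$\Phi_j$ takes the value $(\alpha_1,\alpha_2,\alpha_3)$.
\qed

\medskip
On a negatively curved surface, each of the equalities in (\ref{known})
forces constant curvature ([Ka], [L1]). The equality in (\ref{hyp}) does
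not.

\begin{proposition}
Every closed orientable surface of genus at least $2$ carries a metric of
nonconstant negative curvature with $4\lambda=\ell^2$.
\end{proposition}

\bd
Let $g_0$ be hyperbolic, with a simple closed geodesic $c$ of length
$\eta$. The curvature of $e^{2u}g_0$ is negative if and only if
$\Delta u>-1$, where $\Delta$ is the Laplacian of $g_0$. It is constant
only if $u$ is constant.

Let $\beta$ be a smooth nonnegative function on $[0,\infty)$, equal to
$\log2$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $u_1=\beta(r/R)$, where
$r$ is the distance from $c$. Fix $R$ large, and then take $\eta$ so small
that the collar of $c$ is wider than $2R$. In the collar
$\Delta u_1=\partial_r^2u_1+\tanh r\,\partial_ru_1=O(1/R)$, so
$e^{2u_1}g_0$ has negative curvature. The lift of $e^{u_1}$ equals $2$ on a
hyperbolic disc of radius $R$. The first Dirichlet eigenvalue of such a
disc tends to $1/4$ as $R\to\infty$, so $4\lambda(e^{u_1})<1/2$. On the
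other hand $S(e^{u_1})\geq1$, and $m(e^{u_1})\to1$ as $\eta\to0$. By Lemma
\ref{formulas}, $e^{2u_1}g_0$ satisfies $4\lambda<\ell^2$ for small $\eta$.

For this $g_0$, Theorem \ref{local} gives a function $u_2\geq0$ with small
support such that $\Delta u_2>-1$ and $e^{2u_2}g_0$ satisfies
$4\lambda>\ell^2$. Every function $u$ on the segment from $u_1$ to $u_2$
satisfies $\Delta u>-1$. It is nonconstant, since it is positive at some
points and zero at others. The difference $4\lambda-\ell^2$ is continuous
along the segment, so it vanishes somewhere.
\qed

\medskip
We end with two questions.

\begin{question}
Is there a constant $C_n$ such that $\lambda\leq C_n\ell^2$ for all closed
$n$-manifolds of nonpositive curvature? By Theorem \ref{local} it would
exceed $1/4$, and by Theorem \ref{main} the curvature assumption cannot be
dropped.
\end{question}

\begin{question}
Which quadruples $(\lambda,\ell,h,v)$ occur for negatively curved metrics
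on a given surface?
\end{question}

\end{document}
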